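\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\title[Optimal endpoint estimates for orthonormal systems]{Optimal endpoint Strichartz estimates and almost everywhere convergence for orthonormal systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the density $\sum_n\lambda_n|e^{it\Delta}f_n|^2$ of an orthonormal system on the real line. For every non-increasing sequence $\lambda$ we compute, up to absolute constants, the largest possible $L^2_tL^\infty_x$ norm of this density. It is an explicit norm of $\lambda$, built on blocks of doubly exponential length. In particular the strong endpoint Strichartz estimate holds with $\lambda\in\ell^\beta$ for all $\beta<2$, which answers a question of Frank and Sabin. We then prove that the finiteness of the same norm is necessary and sufficient in Carleson's pointwise convergence problem for orthonormal systems in $\dot H^{1/4}(\R)$.
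\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Introduction}
Let $(f_n)_{n\ge1}$ be an orthonormal system in $L^2(\R^d)$ and let $\lambda=(\lambda_n)_{n\ge1}$ be a non-increasing sequence of non-negative numbers. This article is about the function
\begin{equation}\label{rho}
\rho(t,x)=\sum_{n\ge1}\lambda_n\big|e^{it\Delta}f_n(x)\big|^2,\qquad (t,x)\in\R\times\R^d,
\end{equation}
which is the density of a gas of free fermions with occupation numbers $\lambda_n$. The usual Strichartz estimates control $\rho$ when $\lambda\in\ell^1$. Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS1} showed that orthogonality gives much more:
\begin{equation}\label{FS}
\|\rho\|_{L^p_tL^q_x}\le C\|\lambda\|_{\ell^{2q/(q+1)}},\qquad \frac2p+\frac dq=d,\qquad 1\le q<\frac{d+1}{d-1}.
\end{equation}
Estimates of this kind are used for the Hartree equation with infinitely many particles, see Lewin--Sabin \cite{LS}.
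\medskip

From now on $d=1$. Then \eqref{FS} covers every admissible pair except $(p,q)=(2,\infty)$, although the estimate for a single function does hold there. The problem of finding the right condition on $\lambda$ at this endpoint was raised by Frank and Sabin \cite{FS2}. The best results known to us are the following.
\begin{enumerate}[$\bullet$]
\item The condition $\lambda\in\ell^2$ is not sufficient \cite{FLLS}. Neither is the Lorentz condition $\lambda\in\ell^{2,1}$, as Bez--Hong--Lee--Nakamura--Sawano \cite{BHLNS} proved with a semi-classical limit and Kakeya sets.
\item Bez--Lee--Nakamura \cite{BLN} obtained the weak type estimate in $L^{2,\infty}_tL^\infty_x$ for $\lambda\in\ell^\beta$, $\beta<2$, and the strong type estimate for $\beta\le4/3$.
\item Bez--Kinoshita--Shiraki \cite{BKS} obtained strong type estimates in $L^p_tL^\infty_x$ for $p>2$ and data with Sobolev regularity. The case $p=2$, $4/3<\beta<2$, is left open in these works.
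\end{enumerate}
We close this gap, and we determine the exact condition on $\lambda$, which is not an $\ell^\beta$ or Lorentz condition.
\medskip

The upper bound comes from a dyadic splitting of time according to the mass of the dual function, as in the Rademacher--Menshov theorem and in the lemma of Christ--Kiselev \cite{CK}. Each generation contributes a bounded amount to a Hilbert--Schmidt norm, much as each angular scale does in C\'ordoba's estimate for the Kakeya maximal function \cite{Cor}. For the lower bound we use Kakeya sets, as in \cite{BHLNS}, in the explicit form given by Sawyer \cite{Saw} and Keich \cite{Kei}. One such set only sees one scale of $\lambda$. The main point is to superpose many of them along a single trajectory, so that all their contributions add up.

\subsection{The endpoint Strichartz estimate}
For $k\ge0$ let $N_k=2^{2^k-1}$ and $B_k=\{n: N_k\le n<N_{k+1}\}$. We define
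\begin{equation}\label{norm}
\|\lambda\|_*=\sum_{k\ge0}2^{k/2}\Big(\sum_{n\in B_k}\lambda_n^2\Big)^{1/2}.
\end{equation}
Note that $2^k\approx\log(2n)$ for $n\in B_k$. Our first result is the following.

\begin{thm}\label{thm1}
There exist $c,C>0$ such that for every non-increasing sequence $\lambda\ge0$,
\begin{equation}\label{main}
c\|\lambda\|_*\le\sup_{(f_n)}\Big\|\sum_{n\ge1}\lambda_n|e^{it\Delta}f_n|^2\Big\|_{L^2(\R;L^\infty(\R))}\le C\|\lambda\|_*,
\end{equation}
where the supremum is over all orthonormal systems in $L^2(\R)$. Moreover, if $\|\lambda\|_*=+\infty$, there is an orthonormal system for which $\rho(t,\cdot)\notin L^\infty(\R)$ for almost every $t\in\R$.
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}[$(i)$]
\item For every $1\le\beta<2$, every complex sequence $\lambda$ and every orthonormal system in $L^2(\R)$,
$$\Big\|\sum_n\lambda_n|e^{it\Delta}f_n|^2\Big\|_{L^2(\R;L^\infty(\R))}\le C_\beta\|\lambda\|_{\ell^\beta}.$$
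\item The supremum of $\big\|\sum_{n\le N}|e^{it\Delta}f_n|^2\big\|_{L^2(\R;L^\infty(\R))}$ over orthonormal families is comparable to $\sqrt{N\log(2N)}$.
\item Let $H=-\partial_x^2+x^2$. Then \eqref{main}, $(i)$ and $(ii)$ also hold for $e^{-itH}$ on the time interval $(-\frac\pi4,\frac\pi4)$.
\end{enumerate}
\end{cor}

Let us give two examples. If $\lambda_n=n^{-1/2}(\log2n)^{-b}$ with $b\ge0$, then $\|\lambda\|_*$ is finite exactly when $b>1$. If $\lambda$ is constant on each $B_k$, with $\sum_{n\in B_k}\lambda_n^2=2^{-k}$, then $\sum\lambda_nn^{-1/2}<\infty$, that is $\lambda\in\ell^{2,1}$, but $\|\lambda\|_*=+\infty$.

The blocks $B_k$ also occur in Tandori's criterion \cite{Tan} for the unconditional almost everywhere convergence of orthogonal series, where the weight is $2^k$ instead of $2^{k/2}$.

\subsection{Almost everywhere convergence of the density}
Fix $a>1$ and let $U_a(t)=e^{-it|D|^a}$, so that $U_2(t)=e^{it\Delta}$. By the works of Carleson \cite{Car}, Dahlberg--Kenig \cite{DK} and Sj\"olin \cite{Sjo}, $s=1/4$ is the smallest exponent such that $U_a(t)f\to f$ almost everywhere as $t\to0$ for all $f\in H^s(\R)$. The corresponding maximal estimate in $L^4_xL^\infty_t$ is in Kenig--Ponce--Vega \cite{KPV}. For $f\in\dot H^{1/4}(\R)$ we always use the version of $U_a(t)f(x)$ which is continuous in $t$ for almost every $x$ (see Section~\ref{sec-max}).

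Given an orthonormal system $(F_n)$ in $\dot H^{1/4}(\R)$, set
$$\varrho(t,x)=\sum_{n\ge1}\lambda_n|U_a(t)F_n(x)|^2.$$
The study of the convergence of $\varrho(t,x)$ was begun in \cite{BLN}, where it is deduced from a weak type maximal estimate when $\lambda\in\ell^\beta$, $\beta<2$. We obtain the strong type estimate and a necessary and sufficient condition.

\begin{thm}\label{thm2}
Let $a>1$. There exist $c_a,C_a>0$ such that for every non-increasing sequence $\lambda\ge0$,
\begin{equation}\label{main2}
c_a\|\lambda\|_*\le\sup_{(F_n)}\Big\|\sup_{t\in\R}\varrho(t,\cdot)\Big\|_{L^2(\R)}\le C_a\|\lambda\|_*,
\end{equation}
where the supremum is over all orthonormal systems in $\dot H^{1/4}(\R)$. Moreover:
\begin{enumerate}[$(i)$]
\item If $\|\lambda\|_*<+\infty$, then for every such system and almost every $x$, the function $t\mapsto\varrho(t,x)$ is bounded and continuous. In particular
$$\lim_{t\to0}\varrho(t,x)=\sum_n\lambda_n|F_n(x)|^2\quad\text{for almost every }x.$$
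\item If $\|\lambda\|_*=+\infty$, there is such a system for which
$$\limsup_{t\to0^+}\varrho(t,x)=+\infty\quad\text{for almost every }x.$$
\end{enumerate}
\end{thm}

\subsection{Notations}
The letters $c,C$ stand for positive constants which depend at most on $a$, and $A\approx B$ means $cB\le A\le CB$. We write $\hat f(\xi)=\int e^{-ix\xi}f(x)dx$, and $|D|^s$ is the Fourier multiplier with symbol $|\xi|^s$. The space $\dot H^{1/4}(\R)=|D|^{-1/4}L^2(\R)$ has the norm $\||D|^{1/4}f\|_{L^2}$. Scalar products are linear in the first variable. We denote by $\|\cdot\|_{\mathfrak S^1}$ and $\|\cdot\|_{\mathfrak S^2}$ the trace norm and the Hilbert--Schmidt norm.

\subsection{Organization of the rest of the article}
Section~\ref{sec2} collects some elementary facts. The upper bounds are proved in Section~\ref{sec3}. Section~\ref{sec4} contains the construction which gives the lower bound in \eqref{main}. In Section~\ref{sec5} we transfer it to the maximal function in time, build the divergent examples and finish the proofs.

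\section{Preliminary results}\label{sec2}

\subsection{The lens transformation}
For $|t|<\pi/4$ and $s=\frac12\tan2t$, the lens transform \cite{Nie,Carles} gives
$$|e^{-itH}f(x)|^2=\frac1{\cos2t}\Big|e^{is\Delta}f\Big(\frac x{\cos2t}\Big)\Big|^2.$$
Since $ds=dt/\cos^22t$, we have for any $\lambda$ and any $(f_n)$
\begin{equation}\label{lens}
\Big\|\sum_n\lambda_n|e^{-itH}f_n|^2\Big\|_{L^2((-\frac\pi4,\frac\pi4);L^\infty)}=\Big\|\sum_n\lambda_n|e^{is\Delta}f_n|^2\Big\|_{L^2(\R;L^\infty)}.
\end{equation}

\subsection{The norm $\|\cdot\|_*$ and the dyadic increments}
Let $\lambda\ge0$ be non-increasing and finitely supported. For $j\ge1$ and $k\ge0$ we set
\begin{equation}\label{defb}
b_j=2^{j/2}(\lambda_{2^{j-1}}-\lambda_{2^j})\ge0,\qquad \alpha_k=\Big(\sum_{2^k\le j<2^{k+1}}b_j^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{hardy}
We have $\|\lambda\|_*\le C\sum_{k\ge0}2^{k/2}\alpha_k$.
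\end{lem}

\begin{proof}
The block $B_k$ is the union of the intervals $2^{j-1}\le n<2^j$ for $2^k\le j<2^{k+1}$, and $2^{j/2}\lambda_{2^{j-1}}=\sum_{l\ge0}2^{-l/2}b_{j+l}$. By monotonicity and the Minkowski inequality,
$$\Big(\sum_{n\in B_k}\lambda_n^2\Big)^{1/2}\le\Big(\sum_{j\ge2^k}2^j\lambda_{2^{j-1}}^2\Big)^{1/2}\le C\Big(\sum_{j\ge2^k}b_j^2\Big)^{1/2}\le C\sum_{k'\ge k}\alpha_{k'}.$$
We multiply by $2^{k/2}$ and sum over $k$.
\end{proof}

\subsection{Sums of eigenvalues}
For a bounded operator $A\ge0$ on $L^2(\R)$, let
$$S_N(A)=\sup\Big\{\sum_{n\le N}\langle Af_n,f_n\rangle\;:\;f_1,\dots,f_N\text{ orthonormal}\Big\}.$$
The next facts are classical, and $(i)$ contains Ky Fan's principle.

\begin{lem}\label{kyfan}
Let $A,A'\ge0$ be bounded, and assume that $S_N(A)=o(N)$.
\begin{enumerate}[$(i)$]
\item The operator $A$ is compact. If $s_1\ge s_2\ge\cdots$ are its eigenvalues, then $S_N(A)=s_1+\dots+s_N$. In particular $S_{2N}(A)\le2S_N(A)$.
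\item If $0\le\gamma\le1$ and $\tr\gamma\le N$, then $\tr(A\gamma)\le S_N(A)$.
\item We have $S_{N+N'}(A+A')\ge S_N(A)+S_{N'}(A')$.
\end{enumerate}
\end{lem}

\begin{proof}
If a spectral projector $\mathbf 1_{[\epsilon,\infty)}(A)$ with $\epsilon>0$ had infinite rank, we would have $S_N(A)\ge\epsilon N$. So $A$ is compact. In a basis of eigenvectors, $\tr(A\gamma)=\sum s_n\gamma_{nn}$ with $0\le\gamma_{nn}\le1$ and $\sum\gamma_{nn}\le N$. This is at most $s_1+\dots+s_N$, with equality for the projector on the first $N$ eigenvectors, which proves $(i)$ and $(ii)$. For $(iii)$, let $P,P'$ be orthogonal projectors of ranks $N,N'$, and let $P''$ be one of rank $N+N'$ whose range contains both ranges. Then $\tr((A+A')P'')\ge\tr(AP)+\tr(A'P')$.
\end{proof}

\subsection{An oscillatory integral}
The following bound goes back to \cite{Car,Sjo}. We include its short proof.

\begin{lem}\label{osc}
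Let $a>1$. For all $M>0$, $\tau\in\R$ and $z\ne0$,
$$\Big|\int_{-M}^Me^{i(z\xi-\tau|\xi|^a)}|\xi|^{-1/2}d\xi\Big|\le C|z|^{-1/2}.$$
\end{lem}

\begin{proof}
It is enough to treat $\xi>0$. The part $\xi\le1/|z|$ is bounded by $2|z|^{-1/2}$. On the rest, let $\phi(\xi)=z\xi-\tau\xi^a$. The condition $\frac12|z|\le a|\tau|\xi^{a-1}\le2|z|$ defines an interval, possibly empty, on which $\xi\approx\xi_0$ and $|\phi''|\ge c|z|/\xi_0$ for some $\xi_0>0$. By the van der Corput lemma it contributes at most $C(\xi_0/|z|)^{1/2}\xi_0^{-1/2}$. On the two remaining intervals $\phi'$ is monotone with $|\phi'|\ge|z|/2$, and the amplitude is monotone and at most $|z|^{1/2}$. They contribute at most $C|z|^{-1}|z|^{1/2}$.
\end{proof}

\section{The upper bounds}\label{sec3}

\subsection{An estimate for $N$ functions}
Both upper bounds rest on the next statement.

\begin{prop}\label{abstract}
Let $e:\R\to L^2(\R)$ be bounded and measurable, and assume that $|\langle e(y),e(z)\rangle|\le|y-z|^{-1/2}$ for $y\ne z$. Then for all orthonormal $f_1,\dots,f_N$ and all $\mu_1,\dots,\mu_N\ge0$,
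$$\Big\|\sum_{n\le N}\mu_n|\langle f_n,e(y)\rangle|^2\Big\|_{L^2_y(\R)}\le C\sqrt{\log(2N)}\,\|\mu\|_{\ell^2},$$
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Let $V\ge0$ be bounded and compactly supported, with $\|V\|_{L^2}=1$. Define $Tf(y)=V(y)^{1/2}\langle f,e(y)\rangle$ and $\gamma=\sum_n\mu_n\langle\cdot,f_n\rangle f_n$. By duality we have to bound $\tr(\gamma T^*T)$. The operator $K=TT^*$ has a kernel which satisfies
$$|K(y,z)|\le V(y)^{1/2}|y-z|^{-1/2}V(z)^{1/2}.$$

Let $J\ge0$ be the smallest integer with $2^J\ge N$. We cut $\R$ into two intervals which carry the same integral of $V^2$, and we repeat this $J$ times. An interval $I$ of generation $j$ satisfies $\|V\|_{L^2(I)}^2=2^{-j}$. Write $K=K_0+K_1$, where $K_0=\sum_I\mathbf 1_IK\mathbf 1_I$ and the sum runs over generation $J$.

By the Hardy--Littlewood--Sobolev and H\"older inequalities,
$$|\langle\mathbf 1_IK\mathbf 1_Ig,g\rangle|\le C\|V^{1/2}g\|_{L^{4/3}(I)}^2\le C\|V\|_{L^2(I)}\|g\|_{L^2(I)}^2.$$
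Hence $\|K_0\|\le C2^{-J/2}\le CN^{-1/2}$.

The kernel of $K_1$ is supported on the products $I\times I'$, where $I\ne I'$ are the two halves of one interval of generation $j-1$, with $1\le j\le J$. For each $j$ there are $2^j$ such ordered pairs. As $I$ and $I'$ lie on opposite sides of a point, Hilbert's inequality gives
$$\int_I\int_{I'}\frac{V(y)V(z)}{|y-z|}\,dz\,dy\le\pi\|V\|_{L^2(I)}\|V\|_{L^2(I')}=\pi2^{-j}.$$
Hence $\|K_1\|_{\mathfrak S^2}^2\le\pi J$.

By the polar decomposition, $T^*T=W^*KW$ with $\|W\|\le1$. Therefore
$$\tr(\gamma T^*T)=\tr(W\gamma W^*K)\le\|\gamma\|_{\mathfrak S^1}\|K_0\|+\|\gamma\|_{\mathfrak S^2}\|K_1\|_{\mathfrak S^2}.$$
Since $\|\gamma\|_{\mathfrak S^1}\le\sqrt N\|\mu\|_{\ell^2}$ and $\|\gamma\|_{\mathfrak S^2}=\|\mu\|_{\ell^2}$, this is at most $(C+\sqrt{\pi J})\|\mu\|_{\ell^2}$.
\end{proof}

\subsection{Proof of the upper bound in \eqref{main}}
Let $\varphi_\epsilon$ be the centered Gaussian of variance $\epsilon$ and integral $1$. Let $X:\R\to\R$ be measurable, and set $e(t)=e^{-it\Delta}\varphi_\epsilon(\cdot-X(t))$. The dispersive estimate gives $|\langle e(t),e(s)\rangle|\le|t-s|^{-1/2}$, and
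$$\langle f,e(t)\rangle=(\varphi_\epsilon*e^{it\Delta}f)(X(t)).$$
We apply Proposition~\ref{abstract}, with $X(t)$ a point where the continuous function $\sum_{n\le N}\mu_n|\varphi_\epsilon*e^{it\Delta}f_n|^2$ is largest among the first $m$ rational numbers. We let $m\to\infty$ by monotone convergence. We then let $\epsilon\to0$, using the Fatou lemma and the lower semicontinuity of the $L^\infty$ norm under $L^1$ convergence. This gives
\begin{equation}\label{finite}
\Big\|\sum_{n\le N}\mu_n|e^{it\Delta}f_n|^2\Big\|_{L^2_tL^\infty_x}\le C\sqrt{\log(2N)}\,\|\mu\|_{\ell^2}.
\end{equation}
The block $B_k$ has fewer than $2^{2^{k+1}}$ elements. We apply \eqref{finite} to each block and sum over $k$. \qed

\subsection{Proof of the upper bound in \eqref{main2} and of Theorem~\ref{thm2}$(i)$}\label{sec-max}
For $F=|D|^{-1/4}f$ with $f\in L^2(\R)$, and for $M>0$, consider the bounded continuous function
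$$U_a^M(t)F(x)=\frac1{2\pi}\int_{-M}^Me^{i(x\xi-t|\xi|^a)}|\xi|^{-1/4}\hat f(\xi)\,d\xi.$$
If $x\mapsto t(x)$ is measurable, then $U_a^M(t(x))F(x)=\langle f,e(x)\rangle$, where $e(x)$ has Fourier transform $\mathbf 1_{|\xi|\le M}|\xi|^{-1/4}e^{-i(x\xi-t(x)|\xi|^a)}$. By Lemma~\ref{osc}, $|\langle e(x),e(y)\rangle|\le C|x-y|^{-1/2}$. As above, we obtain for $(F_n)$ orthonormal in $\dot H^{1/4}$, uniformly in $M$,
\begin{equation}\label{finite2}
\Big\|\sup_t\sum_{n\le N}\mu_n|U_a^M(t)F_n|^2\Big\|_{L^2_x}\le C\sqrt{\log(2N)}\,\|\mu\|_{\ell^2}.
\end{equation}
The case $N=1$, applied to $\mathbf 1_{M'<|D|\le M}F$, shows that $U_a^M(t)F(x)$ converges in $L^4_xL^\infty_t$ as $M\to\infty$. The limit is the version of $U_a(t)F(x)$ that we use. It is bounded and continuous in $t$ for almost every $x$, and \eqref{finite2} holds for it as well. Summing over the blocks, we get
$$\Big\|\sum_{k\ge0}\ \sup_t\sum_{n\in B_k}\lambda_n|U_a(t)F_n|^2\Big\|_{L^2_x}\le C\|\lambda\|_*.$$
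This implies the upper bound in \eqref{main2}. If $\|\lambda\|_*<\infty$, it also shows that for almost every $x$ the series which defines $\varrho(t,x)$ converges uniformly in $t$, which is $(i)$. \qed

\section{The lower bound for the Strichartz estimate}\label{sec4}

We prove here the following result.

\begin{prop}\label{lower}
There exists $c>0$ with the following property. Let $\lambda_1\ge\dots\ge\lambda_N>0$, and $\lambda_n=0$ for $n>N$. Then there are orthonormal $f_1,\dots,f_N$, with $\hat f_n\in C_0^\infty(\R)$, such that the density \eqref{rho} satisfies
$$\Big|\Big\{t\in(0,1)\;:\;\sup_x\rho(t,x)>c\|\lambda\|_*\Big\}\Big|\ge c.$$
\end{prop}

For a bounded interval $I$ and a measurable function $X:I\to\R$, we define an operator $A_{I,X}\ge0$ by
$$\langle A_{I,X}f,f\rangle=\int_I\big|e^{it\Delta}f(X(t))\big|^2dt,\qquad f\in\mathcal S(\R).$$
By \eqref{finite}, it extends to a bounded operator on $L^2(\R)$, and $S_N(A_{I,X})\le C|I|^{1/2}\sqrt{N\log(2N)}$. Thus Lemma~\ref{kyfan} applies to it. We look for one trajectory $X$ such that $S_{2^j}(A_{[0,1),X})$ is large for all the relevant $j$ at once.

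\subsection{The construction at one scale}
Let $L\ge1$ be a power of $2$ and let $R=2^L$, so that $R^2/L$ is an integer. For $t=\sum_{i\ge1}\epsilon_i2^{-i}\in[0,1)$, with $\epsilon_i\in\{0,1\}$ not eventually equal to $1$, we set, following \cite{Saw,Kei},
$$\psi_L(t)=\sum_{i=1}^L\frac iL\,\epsilon_i2^{-i}.$$
This function takes values in $[0,1]$, and it is constant on each of the $R$ dyadic intervals of length $1/R$.

\begin{lem}\label{kakeya}
The set
$$E=\big\{(y,v)\in\R\times[0,R)\;:\;|y+tv-R\psi_L(t)|\le1\text{ for some }t\in[0,1)\big\}$$
has measure at most $5R^2/L$.
\end{lem}

\begin{proof}
Let $v=R\theta$, with $l/L\le\theta<(l+1)/L$ and $0\le l<L$. Then
$$\psi_L(t)-t\theta=\sum_{i\le l}\Big(\frac iL-\theta\Big)\epsilon_i2^{-i}+\sum_{l<i\le L}\Big(\frac iL-\theta\Big)\epsilon_i2^{-i}-\theta\sum_{i>L}\epsilon_i2^{-i}.$$
The first sum takes at most $2^l$ values. The second one lies between $0$ and $\sum_{i>l}\frac{i-l}L2^{-i}=2^{1-l}/L$. The last term lies between $-1/R$ and $0$. So the slice of $E$ at height $v$ has measure at most
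$$2^l\Big(\frac{2^{1-l}R}L+3\Big)=\frac{2R}L+3\cdot2^l.$$
We multiply by $R/L$ and sum over $l$.
\end{proof}

\begin{lem}\label{onescale}
Let $I=[t_0,t_0+\tau)$ and $x_0\in\R$. Assume that
$$\Big|X(t)-x_0-\sqrt\tau\,R\,\psi_L\Big(\frac{t-t_0}\tau\Big)\Big|\le\sqrt\tau\qquad\text{for all }t\in I.$$
Then $S_{R^2/L}(A_{I,X})\ge cR\sqrt\tau$.
\end{lem}

\begin{proof}
Conjugation by the unitary map $f\mapsto e^{-it_0\Delta}\big[\tau^{-1/4}f((\cdot-x_0)/\sqrt\tau)\big]$ turns $A_{I,X}$ into $\sqrt\tau A_{[0,1),\tilde X}$, where $\tilde X(s)=(X(t_0+\tau s)-x_0)/\sqrt\tau$. We may thus assume that $I=[0,1)$ and $x_0=0$.

Consider the coherent states $g_{y,v}(x)=\pi^{-1/4}e^{ivx/2}e^{-(x-y)^2/2}$, which satisfy
$$\frac1{4\pi}\int_{\R^2}\langle\cdot,g_{y,v}\rangle g_{y,v}\,dy\,dv=\mathrm{Id},\qquad |e^{it\Delta}g_{y,v}(x)|^2=\frac{e^{-(x-y-tv)^2/(1+4t^2)}}{\sqrt{\pi(1+4t^2)}}.$$
Let $\gamma=\frac1{4\pi}\int_E\langle\cdot,g_{y,v}\rangle g_{y,v}\,dy\,dv$. Then $0\le\gamma\le1$, and $\tr\gamma=|E|/(4\pi)\le R^2/L$ by Lemma~\ref{kakeya}.

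Fix $t\in[0,1)$. The set $E$ contains the strip $\{0\le v<R,\ |y+tv-R\psi_L(t)|\le1\}$, of area $2R$. On this strip $|X(t)-y-tv|\le2$, so that $|e^{it\Delta}g_{y,v}(X(t))|^2\ge e^{-4}/\sqrt{5\pi}$. Therefore
$$\tr(A_{I,X}\gamma)=\frac1{4\pi}\int_0^1\int_E|e^{it\Delta}g_{y,v}(X(t))|^2\,dy\,dv\,dt\ge cR,$$
and we conclude with Lemma~\ref{kyfan}$(ii)$.
\end{proof}

\subsection{Superposition of the scales}

\begin{prop}\label{multi}
Let $\mathcal K$ be a finite set of integers $k\ge3$, all congruent modulo $4$. For each $k\in\mathcal K$, let $(w_j)_{2^k\le j<2^{k+1}}$ be numbers with sum $1$, such that $w_j\ge2^{-k-1}$. Then there is a step function $X:[0,1)\to\R$ such that
$$S_{2^j}(A_{[0,1),X})\ge c\,2^{j/2}\,2^{k/2}\sqrt{w_j}\qquad\text{for all }k\in\mathcal K\text{ and }2^k\le j<2^{k+1}.$$
\end{prop}

\begin{proof}
\textbf{Step 1: definition of $X$.} Fix $k\in\mathcal K$, and set
$$J=2^k,\qquad L=J/8,\qquad R=2^L,\qquad \nu_j=\frac{2^jL}{R^2},\qquad \tau_j=\frac{w_j}{\nu_j}\qquad(J\le j<2J).$$
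Each $\nu_j$ is an integer, and $2^{3J/4}\le\nu_j\le2^{2J}$. Since $1/(2J)\le w_j\le1$, we get
\begin{equation}\label{tau}
2^{-4J}\le\tau_j\le2^{-3J/4}.
\end{equation}
As $\sum_j\nu_j\tau_j=1$, we can partition $[0,1)$ into half-open intervals, of which $\nu_j$ have length $\tau_j$ and are said to be of type $j$. On an interval $[t_0,t_0+\tau_j)$ of type $j$, we set
$$X_k(t)=\sqrt{\tau_j}\,R\,\psi_L\Big(\frac{t-t_0}{\tau_j}\Big).$$
The number of steps of $X_k$ is at most $R\sum_j\nu_j\le2^{2J}L/R$. Together with \eqref{tau}, this gives
\begin{equation}\label{Xk}
X_k\text{ has at most }2^{2J}\text{ jumps},\qquad |X_k|\le2^{-J/4}.
\end{equation}
Finally we define $X=\sum_{k\in\mathcal K}X_k$.
\medskip

\textbf{Step 2: the other levels do not disturb level $k$.} Fix $k\in\mathcal K$ and $J\le j<2J$. Write $X=X_<+X_k+X_>$, where $X_<$ and $X_>$ gather the indices $k'<k$ and $k'>k$.

For $k'>k$ we have $2^{k'}\ge16J$. By \eqref{Xk} and \eqref{tau},
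$$|X_>|\le2^{1-4J}\le2^{-2J}\le\sqrt{\tau_j}.$$
For $k'<k$ we have $2^{k'}\le J/16$. By \eqref{Xk}, the number of jumps of $X_<$ is at most
$$2^{1+J/8}\le\tfrac12\,2^{3J/4}\le\tfrac12\nu_j,$$
because $J\ge8$. So $X_<$ is constant on at least $\nu_j/2$ of the intervals of type $j$. On each of these intervals $I$, Lemma~\ref{onescale} gives $S_{R^2/L}(A_{I,X})\ge cR\sqrt{\tau_j}$.
\medskip

\textbf{Step 3: conclusion.} The intervals of type $j$ are disjoint, so the sum of the corresponding operators $A_{I,X}$ is at most $A_{[0,1),X}$. Moreover $\nu_jR^2/L=2^j$. By Lemma~\ref{kyfan}$(iii)$,
$$S_{2^j}(A_{[0,1),X})\ge\frac{\nu_j}2\,cR\sqrt{\tau_j}=\frac c2R\sqrt{\nu_jw_j}=\frac c2\,2^{j/2}\sqrt{Lw_j},$$
and $L=2^k/8$.
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}
We first find an orthonormal family such that
\begin{equation}\label{L1}
\int_0^1\|\rho(t)\|_{L^\infty}\,dt\ge c\|\lambda\|_*.
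\end{equation}
Let $b_j$ and $\alpha_k$ be given by \eqref{defb}. We have $\alpha_0+\alpha_1+\alpha_2\le C\lambda_1$. By Lemma~\ref{hardy}, at least one of the following two cases occurs.
\medskip

$\bullet$ \textbf{Case $\lambda_1\ge c\|\lambda\|_*$.} We take any orthonormal family with $f_1=g_{0,0}$.
\medskip

$\bullet$ \textbf{Case $\sum_{k\in\mathcal K}2^{k/2}\alpha_k\ge c\|\lambda\|_*$,} where $\mathcal K$ is the finite set of all $k\ge3$ in one class modulo $4$ such that $\alpha_k\ne0$. We apply Proposition~\ref{multi} with
$$w_j=\frac12\Big(\frac{b_j^2}{\alpha_k^2}+2^{-k}\Big),\qquad 2^k\le j<2^{k+1}.$$
Let $A=A_{[0,1),X}$, and let $f_1,\dots,f_N$ be orthonormal eigenvectors for its $N$ largest eigenvalues $s_1\ge\dots\ge s_N$. Summation by parts and Lemma~\ref{kyfan}$(i)$ give
\begin{align*}
\int_0^1\|\rho(t)\|_{L^\infty}dt\ge\sum_n\lambda_ns_n&=\sum_{m\ge1}(\lambda_m-\lambda_{m+1})S_m(A)\\
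&\ge\sum_{j\ge1}(\lambda_{2^{j-1}}-\lambda_{2^j})S_{2^{j-1}}(A)\ge\frac12\sum_{j\ge1}2^{-j/2}b_jS_{2^j}(A).
\end{align*}
The first inequality, with $\langle Af_n,f_n\rangle$ in place of $s_n$, is clear for Schwartz functions, and it extends to $L^2$ by the case $N=1$ of \eqref{finite}. Since $\sqrt{w_j}\ge b_j/(\sqrt2\alpha_k)$, the last sum is at least
$$c\sum_{k\in\mathcal K}2^{k/2}\sum_{2^k\le j<2^{k+1}}\frac{b_j^2}{\alpha_k}=c\sum_{k\in\mathcal K}2^{k/2}\alpha_k.$$
This proves \eqref{L1}.
\medskip

The left side of \eqref{L1} depends continuously on $(f_1,\dots,f_N)\in(L^2)^N$. By density and the Gram--Schmidt process, we may assume that $\hat f_n\in C_0^\infty(\R)$, after halving $c$. Let $G$ be the set of $t\in(0,1)$ such that $\sup_x\rho(t,x)>\frac c2\|\lambda\|_*$. By \eqref{L1}, the Cauchy--Schwarz inequality and the upper bound in \eqref{main},
$$\frac c2\|\lambda\|_*\le\int_G\sup_x\rho(t,x)\,dt\le C|G|^{1/2}\|\lambda\|_*.$$
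Hence $|G|$ is bounded below by an absolute constant. \qed

\section{Divergence and end of the proofs}\label{sec5}

\subsection{From the supremum in space to the supremum in time}
A wave with a very high carrier frequency moves so fast that a fixed observer sees its whole spatial profile at almost the same instant. This gives the following variant of Proposition~\ref{lower}.

\begin{prop}\label{lower2}
Let $a>1$, let $\lambda$ be as in Proposition~\ref{lower}, and let $M\ge1$. There are $F_1,\dots,F_N$, orthonormal in $\dot H^{1/4}(\R)$, with $\hat F_n\in C_0^\infty((M,+\infty))$, such that
$$\Big|\Big\{x\in(0,1)\;:\;\sup_{0<t<1/M}\varrho(t,x)>c\|\lambda\|_*\Big\}\Big|\ge c,$$
where $c>0$ only depends on $a$.
\end{prop}

\begin{proof}
Let $(f_n)$ and $\rho$ be given by Proposition~\ref{lower}. For $\mu$ large, we set
$$\Xi=\frac{a-1}2\mu^2,\qquad F_n=|D|^{-1/4}\big[\mu^{1/2}e^{i\Xi x}f_n(\mu x)\big].$$
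These functions are orthonormal in $\dot H^{1/4}$, and their frequencies are $\Xi+O(\mu)$. We have
$$|U_a(t)F_n(x)|=\frac{\mu^{1/2}}{2\pi}\Big|\int e^{i\mu x\xi-it(\Xi+\mu\xi)^a}(\Xi+\mu\xi)^{-1/4}\hat f_n(\xi)\,d\xi\Big|.$$
Let $t=s\,\Xi^{1-a}/a$ with $0<s<1$. On the support of $\hat f_n$, the Taylor formula gives
$$t(\Xi+\mu\xi)^a=\frac{s\Xi}a+s\mu\xi+s\xi^2+O(1/\mu).$$
Hence, with $\kappa=\mu\,\Xi^{-1/2}=(2/(a-1))^{1/2}$,
$$\varrho\big(s\,\Xi^{1-a}/a,x\big)=\kappa\,\rho\big(s,\mu(x-s)\big)+O(1/\mu),$$
uniformly in $x\in\R$ and $s\in(0,1)$. The implicit constants depend on $\lambda$ and $(f_n)$, but not on $\mu$.

Given $x\in(0,1)$ and $y\in\R$, we choose $s=x-y/\mu$. Since $\rho$ is continuous and $\Xi^{1-a}\to0$, we obtain
$$\liminf_{\mu\to\infty}\ \sup_{0<t<1/M}\varrho(t,x)\ge\kappa\sup_y\rho(x,y)\qquad\text{for all }x\in(0,1).$$
The result follows for $\mu$ large, by Proposition~\ref{lower} and the Fatou lemma applied to the indicator functions of the level sets.
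\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}
The upper bounds and Theorem~\ref{thm2}$(i)$ were proved in Section~\ref{sec3}. For the lower bounds in \eqref{main} and \eqref{main2}, we apply Propositions~\ref{lower} and~\ref{lower2} to the non-zero terms among $\lambda_1,\dots,\lambda_N$. We complete the finite family to an orthonormal system, and we let $N\to\infty$.

It remains to build the divergent examples. Assume that $\|\lambda\|_*=+\infty$. By \eqref{main} and the triangle inequality, for every $m$,
$$c\|\lambda\|_*\le Cm\lambda_1+C\|(\lambda_{m+n})_{n\ge1}\|_*,$$
so every tail of $\lambda$ has infinite norm. We can therefore cut $\lambda$ into consecutive finite pieces $\lambda^{(1)},\lambda^{(2)},\dots$ such that $\|\lambda^{(l)}\|_*\ge l$, each piece being reindexed from $1$.

We use the following standard fact. If $G_l\subset(0,1)$ and $|G_l|\ge c$, there are $y_l\in\R$ such that almost every real number belongs to infinitely many of the sets $G_l+y_l$. Indeed, choose the $y_l$ independently, with $y_l$ uniform on $[-l,l]$. A fixed point belongs to $G_l+y_l$ with probability at least $c/(2l)$ when $l$ is large. The claim follows from the second Borel--Cantelli lemma and the Fubini theorem.

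For Theorem~\ref{thm1}, we apply Proposition~\ref{lower} to each $\lambda^{(l)}$, which gives a finite family and a set of times $G_l$. We multiply the functions of the $l$-th family by $e^{i\xi_lx}$, with $\xi_l$ chosen so that different families have disjoint Fourier supports. By Galilean invariance, the supremum in $x$ of each density is unchanged. We then apply $e^{-iy_l\Delta}$ to the $l$-th family. The union of the families is orthonormal. As all the terms in \eqref{rho} are non-negative, $\|\rho(t)\|_{L^\infty}\ge cl$ for $t\in G_l+y_l$. Hence $\|\rho(t)\|_{L^\infty}=+\infty$ for almost every $t$.

For Theorem~\ref{thm2}$(ii)$, we apply Proposition~\ref{lower2} to each $\lambda^{(l)}$, with $M=M_l\ge l$ larger than all the frequencies used before. This gives a set of points $G_l$, and we translate the $l$-th family by $y_l$ in space. The union is orthonormal in $\dot H^{1/4}$, and
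$$\sup_{0<t<1/l}\varrho(t,x)\ge cl\qquad\text{for }x\in G_l+y_l.$$
Hence $\limsup_{t\to0^+}\varrho(t,x)=+\infty$ for almost every $x$. \qed

\subsection{Proof of Corollary~\ref{cor}}
For $(i)$, we replace $\lambda_n$ by $|\lambda_n|$ and reorder the system, so that $\lambda$ is non-increasing. Then $\lambda_n\le n^{-1/\beta}\|\lambda\|_{\ell^\beta}$, and
$$\|\lambda\|_*\le C_\beta\|\lambda\|_{\ell^\beta}\sum_{k\ge0}2^{k/2}N_k^{\frac12-\frac1\beta},$$
where the series converges because $\beta<2$.

For $(ii)$, let $\lambda$ be the indicator function of $\{1,\dots,N\}$, with $N\in B_k$. Then $\|\lambda\|_*\le C2^{k/2}\sqrt N$. If $k\ge1$, at least half of the integers $n\le N$ belong to $B_{k-1}\cup B_k$, so $\|\lambda\|_*\ge c2^{k/2}\sqrt N$. This is also true for $k=0$, and $2^k\approx\log(2N)$.

Finally, $(iii)$ follows from \eqref{lens}. \qed

\end{document}
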